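\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,framed}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\pmin}{p_{\min}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Robust $k$-means Clustering Reduces to Ordinary $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-means clustering in a separable Hilbert space when the distribution has only two moments and an adversary replaces a fraction $\eta$ of the sample. The known sub-Gaussian guarantees under two moments concern median of means minimizers, for which no efficient algorithm is known. We show that the problem reduces in polynomial time to ordinary weighted $k$-means. Each observation is moved towards a preliminary center, and its weight is increased in inverse proportion. Any $\alpha$-approximation algorithm, applied to the new data, then returns a quantizer whose distortion is at most $\alpha$ times the sum of the optimal distortion and a sub-Gaussian error term. This term has the minimax optimal dependence on $\eta$ and on the confidence level, and the procedure uses no information about the distribution. Given a lower bound on the mass of the lightest optimal cluster, the reduction preserves the approximation ratio up to a factor $1+o(1)$, however far apart the clusters are. We also determine the optimal relative error under contamination.
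\end{abstract}

\section{Introduction}

Let $X$ be a random vector with distribution $P$ in a separable Hilbert space $E$. Assume that its mean $\mu$ and its variance $\sigma^2=\E\norm{X-\mu}^2$ exist. A \emph{quantizer} is a nonempty set $A\subset E$ of at most $k$ points, and its \emph{distortion} is
\[
D(A)=\E\, d(X,A)^2,\qquad d(x,A)=\min_{a\in A}\norm{x-a}.
\]
Given independent observations $X_1,\dots,X_N$, one looks for a quantizer that is nearly as good as a minimizer $A^*$ of $D$. \citet{pollard1981} proved that in $\R^d$ the empirical minimizer is consistent under this moment assumption. For distributions on the unit ball the worst-case excess distortion is $\sqrt{k/N}$ up to logarithmic factors \citep{bll1998,fmn2016,appert2021,cls2025}. Finite sample bounds under two moments were obtained by \citet*{kkz2021}. Their main result reads as follows.

\begin{Theorem}[\citealp{kkz2021}, Theorem 3.1]\label{thm:kkz}
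Suppose that all Voronoi cells of an optimal quantizer have mass at least $\pmin$. There is an estimator $\hat A$, depending on $\pmin$ and $\delta$, such that with probability at least $1-\delta$,
\[
D(\hat A)-D(A^*)\lesssim \sigma^2\sqrt{\frac{k\log^4N+\log\frac1\delta}{N\pmin}} .
\]
\end{Theorem}

Their estimator minimizes a median of means over quantizers with large cells. Without knowledge of $\pmin$ or of the size of $A^*$, they obtain a bound that depends on the tails of $P$. They close by asking, among other things, for more practical algorithms and for guarantees under adversarial corruption.

The case $k=1$ shows what one can hope for. The first sub-Gaussian estimator of a mean vector \citep{lugosi2019} was not computationally efficient either. \citet{hopkins2020} achieved the same accuracy in polynomial time, and \citet{depersin2022} did so in the presence of outliers. For $k\ge2$, exact minimization is NP-hard even for clean and bounded data. The right question is therefore whether heavy tails and outliers make $k$-means \emph{harder than it already is}. In this paper we show that they do not.

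We observe $Y_1,\dots,Y_N$, where $Y_i=X_i$ for all but at most $\eta N$ indices. The remaining values are chosen by an adversary who knows $P$, the sample and our procedure. Throughout,
\begin{equation}\label{eq:xi}
\xi=\eta+\frac{k\log^3N+\log\frac1\delta}{N},\qquad M(A)=\max_{a\in A}\norm{a-\mu}.
\end{equation}
Our procedure computes the distances between the observations and calls an arbitrary $\alpha$-approximation algorithm for weighted $k$-means $O(\log N)$ times. Its input is the data together with $k$, $\eta$ and $\delta$. If $\xi$ is below an absolute constant, then with probability at least $1-\delta$ its output satisfies
\begin{equation}\label{eq:main}
D(\hat A)\le\alpha\,\inf_{A}\Bigl\{D(A)+C\sigma\bigl(\sigma+M(A)\bigr)\sqrt{\xi}\Bigr\}.
\end{equation}
We point out four consequences and complements.
\begin{itemize}
\item Since $M(A^*)\le\sigma/\sqrt{\pmin}$, the case $\alpha=1$, $\eta=0$ of \eqref{eq:main} gives the rate of Theorem~\ref{thm:kkz} with one logarithm fewer. Neither $\pmin$ nor $M(A^*)$ has to be known.
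\item The price of contamination is $\sigma(\sigma+M(A^*))\sqrt\eta$. It involves neither $k$ nor the dimension. This term and the confidence term are optimal up to absolute constants.
\item If $\pmin$ is known, the same reduction gives $D(\hat A)\le\alpha\bigl(1+C(\xi/\pmin)^{1/4}\bigr)D(A^*)$. The total variance does not appear in this bound.
\item A variant of our criterion attains $\bigl(1+C\sqrt{\xi/\pmin}\bigr)D(A^*)$, and no estimator has a better dependence on $\eta$ or $\delta$.
\end{itemize}

The main obstacle is that an ordinary $k$-means algorithm cannot be told to avoid light and distant clusters.

\begin{Example}
Let $k=2$, $P(\{1\})=p<1/2$ and $P(\{0\})=1-p$, so that $D(A^*)=0$. Let $\eta\ll p$, and let the adversary place $\eta N$ observations at $2\sqrt{p/\eta}$. For large $N$ the empirical minimizer spends one center on these points and serves $0$ and $1$ with the other. Its distortion is at least $\sigma^2$, however small $\eta$ is.
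\end{Example}

A heuristic computation suggests that discarding distant points is not enough for \eqref{eq:main}. After truncation at radius $T$, the outliers can still make a useless center look as if it were worth $\eta T^2$. At the same time, the truncation may change the value of a genuine center at distance $M$ by $M\sigma^2/T$. The two errors balance at order $\eta^{1/3}$, not $\eta^{1/2}$. We therefore \emph{move} distant points. For all $b,z,a\in E$ and $t\ge0$, expanding the squares gives
\begin{equation}\label{eq:identity}
(1+t)\norm*{b+\frac{z}{1+t}-a}^2+\frac{t}{1+t}\norm{z}^2=\norm{b+z-a}^2+t\norm{a-b}^2 .
\end{equation}
Thus replacing the observation $b+z$ by the point $b+z/(1+t)$ with weight $1+t$ has the same effect as adding the penalty $t\norm{a-b}^2$ to its loss. We take $t$ proportional to $\norm z^2$. The penalty then dominates the variance of the loss, the influence of each outlier is bounded, and the first moment about $b$ is unchanged. A routine for plain $k$-means is thereby made to solve a robust, variance penalized problem.

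There is a large literature on clustering with outliers. Trimmed $k$-means \citep{cuesta1997} changes the objective, so its target is in general not $A^*$. Methods based on medians of means are studied by \citet{brunet2022} and \citet{paul2021}. \citet{bjz2025} prove consistency under balance constraints and weaker moment assumptions. For the trimmed objective on a finite data set with $m$ outliers, \citet{im2020} and \citet{jiang2026} give reductions to $k$-means that lose a constant factor when the optimal clusters have at least $3m$ points. The reduction of \citet{agrawal2023} nearly preserves the ratio, but its number of calls is exponential in $m$. To our knowledge, no earlier reduction gives a sub-Gaussian or optimally robust bound on the distortion $D$ itself.

Several of our ingredients are borrowed. The preliminary centers come from a greedy selection of balls in the style of \citet{mettu2003}. Shrinking an observation according to its norm goes back to \citet{catoni2012} and \citet{catoni2018}. Our uniform bound combines offset symmetrization \citep{liang2015} with chaining over sup-norm nets \citep{fmn2016,foster2019}.

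\subsection*{On Voronoi cells and weighted clustering}

A quantizer $A$ partitions $E$ into Voronoi cells $V_a$, $a\in A$, with ties broken in a fixed order. Each point of an optimal quantizer whose cell has positive mass is the conditional mean of that cell \citep{graf2000}. Hence $P(V_a)\norm{a-\mu}^2\le\sigma^2$. If all cells of $A^*$ have mass at least $\pmin$, it follows that
\begin{equation}\label{eq:radius}
M(A^*)\le\sigma/\sqrt{\pmin}.
\end{equation}

An \emph{$\alpha$-approximate solver} takes finitely many points $y_i$ with weights $w_i>0$. It returns a quantizer whose cost $\sum_iw_i\,d(y_i,A)^2$ is at most $\alpha$ times the minimum. Polynomial time solvers exist for a constant $\alpha$ in general \citep{kanungo2004}. They exist for every $\alpha>1$ when $k$ is fixed \citep{kumar2010} or the dimension is fixed \citep{friggstad2019}. For a randomized solver, our statements hold on the event that all its calls succeed.

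\subsection*{Structure of the paper}

\begin{itemize}
\item Section~\ref{sec:reduction} describes the reduction and proves \eqref{eq:main}.
\item Section~\ref{sec:relative} contains the relative error bounds and the lower bound.
\item Section~\ref{sec:discussion} lists what remains open. Two lemmas are proved in the appendix.
\end{itemize}

\subsection*{Notation}

The set of all quantizers is $\A^k$. We write $f\lesssim g$ if $f\le Cg$, where $C$ is an absolute constant that may change from line to line. We put $\log x=\max\{1,\ln x\}$, so that $\xi N\ge1+\ln\frac1\delta$. The symbol $P_N$ always denotes the empirical measure of the \emph{clean} sample $X_1,\dots,X_N$, and $Pf=\E f(X)$. Suprema of random processes are understood in the usual way, as suprema over countable subfamilies.

\section{The Reduction: Nothing Is Known about the Distribution}\label{sec:reduction}

The following theorem is our main result.

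\begin{Theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $\delta\in(0,1)$ and $\xi\le c_0$. Let $\hat A_1$ be the estimator below, run with $q=1$ and an $\alpha$-approximate solver. For every $P$ with $\sigma^2<\infty$ and every adversary, with probability at least $1-\delta$,
\[
D(\hat A_1)\le\alpha\inf_{A\in\A^k}\Bigl\{D(A)+C\sigma\bigl(\sigma+M(A)\bigr)\sqrt\xi\Bigr\}.
\]
\end{Theorem}

We define the estimator for a general parameter $q\in(0,1]$, since Section~\ref{sec:relative} uses $q=\pmin$. The absolute constant $K$ is the one from Lemma~\ref{lem:pessimism}.

\begin{framed}
\noindent\textbf{The estimator $\hat A_q$.}
\begin{enumerate}
\item \emph{Anchors.} Let $\ell_i$ be the smallest radius of a closed ball about $Y_i$ that contains at least $qN/2$ observations. Go through the observations in nondecreasing order of $\ell_i$. Accept $Y_i$ if it is farther than $2\ell_i$ from every point accepted so far. Let $B$ be the set of accepted points, let $b_i\in B$ be closest to $Y_i$, and put $z_i=Y_i-b_i$.
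\item \emph{Trimming.} Discard the $\lceil5\xi N\rceil$ indices with the largest $\norm{z_i}$. Let $I$ be the set of remaining indices and $\hat\tau=\frac1N\sum_{i\in I}\norm{z_i}^2$.
\item \emph{Contraction.} For each $\beta$ in $\B=\{2^{-j}\sqrt{q\xi}:j\ge0\}\cap[\xi,1]$, put $t_i=\beta\norm{z_i}^2/\hat\tau$, with $t_i=0$ if $\hat\tau=0$. Run the solver on
\[
\text{the points}\quad b_i+\frac{z_i}{1+t_i}\quad\text{with weights}\quad\frac{1+t_i}{N},\qquad i\in I .
\]
Denote the cost function of this instance by $W_\beta$ and the output by $A_\beta$.
\item \emph{Selection.} Let
\[
F_\beta(A)=\frac1N\sum_{i\in I}\min_{a\in A}\bigl(\norm{Y_i-a}^2+t_i\norm{a-b_i}^2\bigr).
\]
Return the $A_\beta$ for which $F_\beta(A_\beta)+K\xi\hat\tau/\beta$ is smallest.
\end{enumerate}
\end{framed}

The first step takes $O(N^2)$ distance computations, and $|\B|\le1+\log_2N$. By \eqref{eq:identity},
\begin{equation}\label{eq:FW}
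F_\beta(A)=W_\beta(A)+G_\beta,\qquad G_\beta=\frac1N\sum_{i\in I}\frac{t_i}{1+t_i}\norm{z_i}^2\ge0 .
\end{equation}
Note also that $\frac1N\sum_{i\in I}t_i\le\beta$, and that at most $7\xi N$ indices are corrupted or discarded.

The analysis is carried out relative to a deterministic \emph{reference quantizer} $A_0\in\A^k$ whose cells $V_c$, $c\in A_0$, all have mass at least $q$. We assume $\xi\le c_0q$. In Theorem~\ref{thm:main} the reference is $A_0=\{\mu\}$. Let $c(x)$ be the point of $A_0$ whose cell contains $x$, and put
\begin{gather*}
r(x)=d(x,A_0),\qquad \tau=D(A_0),\qquad S=\frac1N\sum_{i\in I}r(Y_i)^2,\\
\kappa=\sqrt{\xi/q},\qquad M_0=\sqrt{\tau/q},\qquad T=2\sqrt{\tau/\xi}=2M_0/\kappa .
\end{gather*}
We assume $\tau>0$. When $\tau=0$, our estimators have zero distortion with probability at least $1-\delta$; this is checked after the proof of Lemma~\ref{lem:anchors}. Every $\beta\in\B$ satisfies $\beta\le q\kappa$, and therefore
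\begin{equation}\label{eq:beta}
\beta M_0^2\le\kappa\tau\le\tau\xi/\beta .
\end{equation}

The first lemma describes the outcome of the first two steps. Its proof is in the appendix.

\begin{Lemma}\label{lem:anchors}
With probability at least $1-2\delta/5$, all of the following hold.
\begin{enumerate}
\item[(i)] $d(c,B)\le10M_0$ for all $c\in A_0$, and $r(b)\le18M_0$ for all $b\in B$. In particular, $r(Y_i)\le\norm{z_i}+18M_0$ and $\norm{z_i}\le r(Y_i)+10M_0$.
\item[(ii)] $r(Y_i)\le T$ for all $i\in I$. Moreover, $S\le20\tau$, $\hat\tau\le640\tau$, $P_N(r^2\Ind[r\le T])\le16\tau$, and $P_N(V_c)\le2P(V_c)$ for all $c\in A_0$.
\item[(iii)] For every $A\in\A^k$, $\ \sum_{c\in A_0}P(V_c)\,d(c,A)^2\le\frac4N\sum_{i\in I}d(Y_i,A)^2+8\tau$.
\item[(iv)] $F_\beta(A_0)\le6000\,\tau$ for all $\beta\in\B$.
\end{enumerate}
\end{Lemma}

The next lemma is the main technical tool. It bounds the true distortion by a penalized empirical one, uniformly over quantizers that may contain very distant points. This is needed because we have no control over where the solver puts its centers. The proof is also in the appendix.

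\begin{Lemma}\label{lem:uniform}
Let $k\le N$, $M>0$ and $\frac1{8N}\le\gamma\le1$, and suppose that $T\le M/\gamma$. Put $u(x)=\gamma(1+r(x)^2/M^2)$. Let $\A$ be the set of those $A\in\A^k$ with $d(c,A)\le M$ for all $c\in A_0$. For $A\in\A$, $s\in[0,1]$ and $r(x)\le T$, define
\[
h_{A,s}(x)=\min_{a\in A}\bigl(\norm{x-a}^2+s\,u(x)\,r(a)^2\bigr)-r(x)^2,\qquad g_A(x)=u(x)\,d(c(x),A)^2,
\]
and let both functions vanish when $r(x)>T$. Then $-M^2/\gamma\le h_{A,1}\le6M^2/\gamma$. With probability at least $1-\delta$, for all $A\in\A$,
\[
P(h_{A,0}-g_A)\le P_N(h_{A,1}+g_A)+\frac{CM^2}{\gamma}\cdot\frac{k\log^3N+\log\frac1\delta}{N}.
\]
\end{Lemma}

The functions in Lemma~\ref{lem:uniform} are defined through $A_0$, not through the anchors. This matters because the adversary influences $B$ after seeing the whole sample. We now transfer the bound to the observable criterion. It is convenient to work with the smaller quantity
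\begin{equation}\label{eq:Fcirc}
F^\circ_\beta(A)=\frac1N\sum_{i\in I}\min_{a\in A}\bigl(\norm{Y_i-a}^2+t_i\,d(a,B)^2\bigr)\le F_\beta(A).
\end{equation}

\begin{Lemma}\label{lem:pessimism}
There is an absolute constant $K$ with the following property. Fix $\alpha\ge1$. With probability at least $1-3\delta/5$, the conclusions of Lemma~\ref{lem:anchors} hold, and for all $\beta\in\B$ and all $A\in\A^k$ with $F^\circ_\beta(A)\le6000\,\alpha\tau$,
\[
D(A)\le\tau+F^\circ_\beta(A)-S+K\xi\hat\tau/\beta+C\alpha\kappa\tau .
\]
\end{Lemma}

\begin{proof}
Define $M$ by $qM^2=25000\,\alpha\tau$. Apply Lemma~\ref{lem:uniform} to every $\gamma=2^{-j}\kappa\ge\frac1{8N}$ with $j\ge1$. There are $O(\log N)$ such values, and each satisfies $T\le M/\gamma$. By the union bound, with probability at least $1-\delta/5$, the conclusion of that lemma holds for all of them with last term $C\xi M^2/\gamma$. We work on the intersection of this event with the event of Lemma~\ref{lem:anchors}. There $\hat\tau\le qM^2$, and $r(b)\le M$ for all $b\in B$.

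Fix $\beta$ and $A$ as in the statement. By Lemma~\ref{lem:anchors}(iii),
\begin{equation}\label{eq:admissible}
\sum_{c\in A_0}P(V_c)\,d(c,A)^2\le qM^2 .
\end{equation}
In particular $A\in\A$. Let $\gamma$ be the largest number $2^{-j}\kappa$, $j\ge1$, with $M^2/\gamma\ge4\hat\tau/\beta$. Then
\begin{equation}\label{eq:gamma}
M^2/\gamma\le\max\{2M^2/\kappa,\ 8\hat\tau/\beta\}\le8NM^2,
\end{equation}
so $\gamma$ is one of the values considered above.

\textbf{Step 1.} We first bound $D(A)$ by a sum over the retained observations. For every $x$ we have $d(x,A)^2-r(x)^2\le2Mr(x)+M^2$. Hence
\[
D(A)-\tau\le Ph_{A,0}+\frac{2M\tau}{T}+\frac{M^2\tau}{T^2}\le Ph_{A,0}+2\kappa qM^2 .
\]
Next, $g_A(x)\le\gamma\bigl(d(c(x),A)^2+r(x)^2\Ind[r(x)\le T]\bigr)$. So \eqref{eq:admissible} and Lemma~\ref{lem:anchors}(ii) give $Pg_A+P_Ng_A\lesssim\kappa qM^2$. Finally, the sums $\sum_{i\le N}h_{A,1}(X_i)$ and $\sum_{i\in I}h_{A,1}(Y_i)$ differ in at most $7\xi N$ terms, and by at most $7M^2/\gamma$ in each. Lemma~\ref{lem:uniform} now yields
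\begin{equation}\label{eq:step1}
D(A)-\tau\le\frac1N\sum_{i\in I}h_{A,1}(Y_i)+C\kappa qM^2+\frac{C\xi M^2}{\gamma}.
\end{equation}

\textbf{Step 2.} We now compare the two penalties. Let $i\in I$. Since $r(Y_i)\le\norm{z_i}+M$, the choice of $\gamma$ gives
\[
u(Y_i)\le3\gamma+2\gamma\norm{z_i}^2/M^2\le3\gamma+t_i/2 .
\]
Any $a\in E$ satisfies both $r(a)\le\norm{Y_i-a}+r(Y_i)$ and $r(a)\le d(a,B)+M$. Therefore
\[
u(Y_i)\,r(a)^2\le6\gamma\bigl(\norm{Y_i-a}^2+r(Y_i)^2\bigr)+t_i\bigl(d(a,B)^2+M^2\bigr).
\]
Apply this to the point $a\in A$ that attains the $i$-th minimum in \eqref{eq:Fcirc}, and sum over $i\in I$. We obtain
\[
\frac1N\sum_{i\in I}h_{A,1}(Y_i)\le F^\circ_\beta(A)-S+6\gamma\bigl(F^\circ_\beta(A)+S\bigr)+\beta M^2\le F^\circ_\beta(A)-S+C\kappa qM^2 .
\]
By \eqref{eq:gamma}, $\xi M^2/\gamma\le2\kappa qM^2+8\xi\hat\tau/\beta$. Inserting both bounds in \eqref{eq:step1} completes the proof.
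\end{proof}

The last lemma accounts for the approximation ratio and for the selection step.

\begin{Lemma}\label{lem:master}
Fix $\beta\in\B$. With probability at least $1-4\delta/5$, the conclusions of Lemma~\ref{lem:anchors} hold, and for all $A\in\A^k$,
\[
D(\hat A_q)\le\alpha\bigl(\tau+F_\beta(A)-S+C\tau\xi/\beta\bigr).
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1.} We work on the event of Lemma~\ref{lem:pessimism}. By \eqref{eq:FW}, for every $\beta'\in\B$ and every $A\in\A^k$,
\begin{equation}\label{eq:approx}
F_{\beta'}(A_{\beta'})\le\alpha W_{\beta'}(A)+G_{\beta'}=\alpha F_{\beta'}(A)-(\alpha-1)G_{\beta'} .
\end{equation}
Take $A=A_0$ and use Lemma~\ref{lem:anchors}(iv). This shows that Lemma~\ref{lem:pessimism} applies to each $A_{\beta'}$. By the selection rule, and then by \eqref{eq:approx} and \eqref{eq:beta},
\begin{align*}
D(\hat A_q)&\le\tau+F_\beta(A_\beta)-S+K\xi\hat\tau/\beta+C\alpha\kappa\tau\\
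&\le\tau+\alpha\bigl(F_\beta(A)-S\bigr)+(\alpha-1)(S-G_\beta)+C\alpha\tau\xi/\beta .
\end{align*}

\textbf{Step 2.} It remains to show that $S-G_\beta\le\tau+C\tau\xi/\beta$. Put $e_i=r(b_i)\le18M_0$, and let $c_i'\in A_0$ be closest to $b_i$. We have $\norm{y-b_i}^2\ge\frac12\norm{y-c_i'}^2-e_i^2$ for all $y$. Using \eqref{eq:identity} twice,
\[
\frac{t_i}{1+t_i}\norm{z_i}^2=\min_{y\in E}\bigl(\norm{Y_i-y}^2+t_i\norm{y-b_i}^2\bigr)\ge\frac{t_i/2}{1+t_i/2}\,r(Y_i)^2-t_ie_i^2 .
\]
Let $R^2=2560\,\tau/\beta$, so that $2\norm{z_i}^2/R^2\le t_i/2$. Since $r(Y_i)^2\le2\norm{z_i}^2+2e_i^2$, we get $1+r(Y_i)^2/R^2\le(1+t_i/2)(1+2e_i^2/R^2)$. With $\psi=r^2/(1+r^2/R^2)$, it follows that
\[
r(Y_i)^2-\frac{t_i}{1+t_i}\norm{z_i}^2\le\frac{r(Y_i)^2}{1+t_i/2}+t_ie_i^2\le\psi(Y_i)+\frac{2e_i^2r(Y_i)^2}{R^2}+t_ie_i^2 .
\]
After summing over $I$ and dividing by $N$, the last two terms contribute at most $C\beta M_0^2\le C\tau\xi/\beta$.

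For the first term, $\psi\le R^2\ln(1+r^2/R^2)$ implies $\E\exp(\psi(X)/R^2)\le\exp(\tau/R^2)$. By Markov's inequality, $P_N\psi\le\tau+R^2\ln(5/\delta)/N$ with probability at least $1-\delta/5$. Since $0\le\psi\le R^2$, the corrupted observations add at most $\eta R^2$. Thus $\frac1N\sum_{i\in I}\psi(Y_i)\le\tau+CR^2\xi$, as required.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=1$ and $A_0=\{\mu\}$. Then $r(x)=\norm{x-\mu}$, $\tau=\sigma^2$, $M_0=\sigma$ and $T=2\sigma/\sqrt\xi$. The infimum in the theorem is deterministic, and the error term is at least $C\sigma^2\sqrt\xi$. So it suffices to prove the bound for one fixed $A$.

Put $L=\sigma+M(A)$. We may assume that $D(A)\le\sigma^2$ and $L\sqrt\xi\le\sigma$. Indeed, if either fails, the bound for $A$ follows from the bound for $\{\mu\}$ after increasing $C$. Then $\sigma\sqrt\xi/L\in[\xi,\sqrt\xi]$, so there is $\beta\in\B$ between $\sigma\sqrt\xi/L$ and twice this value. For this $\beta$, both $\tau\xi/\beta$ and $\beta L^2$ are at most $2\sigma L\sqrt\xi$.

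Let $f=d(\cdot,A)^2-r^2$. By Lemma~\ref{lem:anchors}(i), $\norm{a-b_i}\le18L$ for all $a\in A$. Hence
\[
F_\beta(A)-S\le\frac1N\sum_{i\in I}f(Y_i)+324\,\beta L^2 .
\]
We have $d(\mu,A)\le\sqrt{D(A)}+\sigma\le2\sigma$. Therefore $-2Lr\le f\le4\sigma r+4\sigma^2$, and $|f|\le4L(r+\sigma)$. The truncated function $f_T=f\,\Ind[r\le T]$ satisfies
\[
|f_T|\le8LT,\qquad Pf_T^2\le64L^2\sigma^2,\qquad|Pf-Pf_T|\le8L\sigma^2/T .
\]
By Bernstein's inequality, $P_Nf_T\le Pf+C\sigma L\sqrt\xi$ with probability at least $1-\delta/5$. We have $f(Y_i)=f_T(Y_i)$ for $i\in I$. Changing $7\xi N$ terms alters the average by at most $C\xi LT\lesssim\sigma L\sqrt\xi$. Since $Pf=D(A)-\tau$, we conclude that
\[
F_\beta(A)-S\le D(A)-\tau+C\sigma L\sqrt\xi .
\]
Lemma~\ref{lem:master} finishes the proof.
\end{proof}

\begin{Remark}
The solver enters only through \eqref{eq:approx}, applied to the reference quantizer and to the competitor. The results therefore also cover bicriteria algorithms, which output $k$ centers but compete with quantizers having fewer.
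\end{Remark}

\section{Relative Error Bounds Based on \texorpdfstring{$\pmin$}{pmin}}\label{sec:relative}

When the clusters are far apart, $\sigma^2$ can be much larger than $D(A^*)$. An error term of order $\sigma^2$ then hides the approximation ratio. In this section we remove the dependence on $\sigma$ by running the same procedure with $q=\pmin$. Throughout, $A^*$ is an optimal quantizer whose cells all have mass at least $\pmin$, and $\xi\le c_0\pmin$.

\begin{Theorem}\label{thm:relative}
Let $\hat A_{\pmin}$ be computed with an $\alpha$-approximate solver. With probability at least $1-\delta$,
\[
D(\hat A_{\pmin})\le\alpha\left(D(A^*)+C\min\left\{D(A^*)\Bigl(\frac{\xi}{\pmin}\Bigr)^{1/4},\ \sigma\sqrt{D(A^*)\,\frac{\xi}{\pmin}}\right\}\right).
\]
\end{Theorem}

Thus a polynomial time $\alpha$-approximation algorithm gives a polynomial time learner with ratio $\alpha(1+\varepsilon)$. The learner tolerates $\eta$ of order $\varepsilon^4\pmin$. Up to logarithmic factors, it needs $(k+\log\frac1\delta)/(\varepsilon^4\pmin)$ observations. Conversely, the uniform distribution on $n\ge k$ distinct points has $\pmin\ge1/n$. So any learner whose sample size and running time are polynomial in $k$, $1/\pmin$ and the dimension is a randomized approximation algorithm for $k$-means. In this sense the robust statistical problem and the classical computational problem have the same approximability.

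\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Take $q=\pmin$ and $A_0=A=A^*$ in Lemma~\ref{lem:master}. We have to bound $F_\beta(A^*)-S+C\tau\xi/\beta$ for a suitable $\beta$. The $i$-th term of $N(F_\beta(A^*)-S)$ is
\[
\Delta_i=\min_{c\in A^*}\bigl(\norm{Y_i-c}^2+t_i\norm{c-b_i}^2\bigr)-r(Y_i)^2 .
\]
Which of the two terms in the minimum is smaller does not depend on the sample, so we treat them separately.

\textbf{The first term.} Put $U=M_0/\sqrt\kappa\ge M_0$. If $\norm{z_i}\le U$, take $c=c(Y_i)$. Then $\norm{c-b_i}\le r(Y_i)+\norm{z_i}\le20U$, so $\Delta_i\le400\,t_iU^2$.

If $\norm{z_i}>U$, take the point $c\in A^*$ closest to $b_i$. By Lemma~\ref{lem:anchors}(i) we have $\norm{Y_i-c}\le\norm{z_i}+18M_0$ and $r(Y_i)^2\ge\norm{z_i}^2-20M_0\norm{z_i}$. Hence
\[
\Delta_i\le380M_0\norm{z_i}+324\,t_iM_0^2\le380\sqrt\kappa\,\norm{z_i}^2+400\,t_iU^2 .
\]
Summing gives $F_\beta(A^*)-S\lesssim\sqrt\kappa\,\tau+\beta U^2$. Choose $\beta\in\B$ between $q\kappa^{3/2}$ and $2q\kappa^{3/2}$. Then both $\beta U^2$ and $\tau\xi/\beta$ are at most $2\sqrt\kappa\,\tau$.

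\textbf{The second term.} Suppose that it is the smaller one, so that $\sigma\kappa\le\sqrt\tau$. Take $c=c(Y_i)$ for every $i$. By \eqref{eq:radius} and $\tau\le\sigma^2$, we have $\norm{c-b_i}\le2M(A^*)+18M_0\le20\sigma/\sqrt q$. Therefore $F_\beta(A^*)-S\le400\,\beta\sigma^2/q$. The number $\sqrt{q\xi\tau}/\sigma$ lies in $[\xi,\sqrt{q\xi}]$, so we may choose $\beta\in\B$ between it and its double. Then both $\beta\sigma^2/q$ and $\tau\xi/\beta$ are at most $2\sigma\sqrt\tau\,\kappa$.
\end{proof}

The exponent $1/4$ is caused by observations near the boundary between two distant clusters, which may be contracted towards the wrong anchor. The criterion $F^\circ_\beta$ does not have this defect, although minimizing it is not an instance of ordinary $k$-means.

\begin{Theorem}\label{thm:scalefree}
With probability at least $1-\delta$, the estimator $\tilde A$ below satisfies
\[
D(\tilde A)\le\left(1+C\sqrt{\frac{\xi}{\pmin}}\right)D(A^*).
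\]
\end{Theorem}

\begin{framed}
\noindent\textbf{The estimator of Theorem~\ref{thm:scalefree}.} Compute $B$, $I$ and $t_i$ as before, with $q=\pmin$ and $\beta=\sqrt{q\xi}$. Let $\tilde A$ minimize $F^\circ_\beta$ over $\A^k$.
\end{framed}

\begin{proof}
The minimum is attained, because $F^\circ_\beta$ is the minimum of finitely many nonnegative convex quadratic functions of the centers. Take $A_0=A^*$. By Lemma~\ref{lem:anchors}(iv), $F^\circ_\beta(\tilde A)\le F_\beta(A^*)\le6000\,\tau$. By Lemma~\ref{lem:anchors}(i),
\[
F^\circ_\beta(\tilde A)\le F^\circ_\beta(A^*)\le S+100\,\beta M_0^2=S+100\,\kappa\tau .
\]
Now apply Lemma~\ref{lem:pessimism} with $\alpha=1$, and note that $\xi\hat\tau/\beta\le640\,\kappa\tau$.
\end{proof}

\subsection{A lower bound under contamination}

We show that the dependence on $\eta$ and $\delta$ in Theorems~\ref{thm:main} and~\ref{thm:scalefree} cannot be improved, even with unlimited computation. The lower bound of \citet{kkz2021} perturbs the masses of light clusters. Against an adversary that construction gives only $\eta/\pmin$. We instead hide a small mass far behind a light cluster.

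\begin{Theorem}\label{thm:lower}
Let $E=\R$, $k\ge2$, $0<p\le1/(k+2)$ and $\delta\le1/4$. Put
\[
\zeta=\min\left\{p,\ \max\left\{\frac\eta8,\ \frac{\ln(1/\delta)}{4N}\right\}\right\}.
\]
For every estimator $\hat A$ there are an adversary and a distribution $P$, whose optimal quantizer $A^*$ has all cells of mass at least $p$, such that with probability greater than $\delta$,
\[
D(\hat A)-D(A^*)\ge\frac12\sqrt{p\zeta}\ge\frac14\sqrt{\frac\zeta p}\,D(A^*).
\]
If $k=2$, then $\sigma^2\le6p$ and $M(A^*)\le3/2$. In that case the excess distortion is also at least of order $\sigma(\sigma+M(A^*))\sqrt\zeta$.
\end{Theorem}

\begin{proof}
\textbf{Step 1.} Put $h=1+\sqrt{p/\zeta}\ge2$. The distribution $P_\pm$ has mass $p$ at each of $-1$ and $1$, and mass $p$ at each of the $k-2$ \emph{remote} points $10h,20h,\dots$. It has mass $\zeta$ at $\pm h$, and the remaining mass $w=1-kp-\zeta\ge p$ at $0$. Thus $P_\pm=(1-\zeta)P_0+\zeta\delta_{\pm h}$ for a common distribution $P_0$.

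A quantizer with distortion at most $3p$ has a center within distance $2$ of the origin and of each remote point. A center within distance $2$ of a remote point is then not closest to any point of $[-h,h]$. So the four atoms in this interval are served by at most two centers.

Under $P_+$, these atoms can be split into two intervals in three ways. With $g=pw/(p+w)<p$, the optimal costs are
\begin{align*}
\{-1,0\},\{1,h\}:&\qquad D_1=g+\frac{p\zeta}{p+\zeta}(h-1)^2<2p,\\
\{-1\},\{0,1,h\}:&\qquad D_2=g+\frac{(p+w)\zeta}{p+w+\zeta}\Bigl(h-\frac{p}{p+w}\Bigr)^2,\\
\{-1,0,1\},\{h\}:&\qquad D_3=2p .
\end{align*}
Since $p/(p+w)\le1/2$ and $\zeta\le p$,
\[
D_2-D_1\ge\frac{p\zeta}{p+\zeta}\Bigl(\bigl(h-\tfrac12\bigr)^2-(h-1)^2\Bigr)\ge\frac\zeta2(h-1)=\frac12\sqrt{p\zeta}.
\]
Hence the optimal distortion is $D_1$, and all optimal cells have mass at least $p$. The same holds for $P_-$. For $k=2$ and $P_+$ we have $\E X^2=2p+\zeta h^2\le6p$ and $\mu=\zeta h\in[0,\frac12]$. The optimal centers lie in $[-\frac12,0]$ and $[1,\frac32]$. This proves the bounds on $\sigma^2$ and $M(A^*)$.

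\textbf{Step 2.} No quantizer has distortion below $D_1+\frac12\sqrt{p\zeta}\le3p$ under both distributions. Indeed, such a quantizer would serve all atoms in $[-h,h]$ by two centers $a\le a'$. If $a+a'\le0$, then $a'$ is closest to $0$, $1$ and $h$, so the distortion under $P_+$ is at least $D_2$. If $a+a'\ge0$, the same holds under $P_-$.

\textbf{Step 3.} Let $Z_1,\dots,Z_N$ be independent with distribution $P_0$. Independently, mark each index with probability $\zeta$. Put $X_i=\pm h$ for marked indices and $X_i=Z_i$ for the others. This is a sample from $P_\pm$. If at most $\eta N$ indices are marked, the adversary reveals $Z_1,\dots,Z_N$.

If $\zeta\le\eta/8$, this happens with probability at least $7/8$, by Markov's inequality. Otherwise $\zeta\le\ln(1/\delta)/(4N)$, and it happens with probability at least $(1-\zeta)^N\ge e^{-4\zeta N/3}\ge\delta^{1/3}$. In both cases the probability exceeds $2\delta$. By Step 2, for one of the two signs $\hat A(Z_1,\dots,Z_N)$ has excess distortion at least $\frac12\sqrt{p\zeta}$ with probability at least $1/2$. This event is independent of the marks, which proves the theorem.
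\end{proof}

\section{Discussion}\label{sec:discussion}

Our bounds are sharp up to absolute constants in $\eta$ and $\delta$, with the exception of the first term in Theorem~\ref{thm:relative}. We do not know whether a reduction to ordinary $k$-means can attain the exponent $1/2$ of Theorem~\ref{thm:scalefree} with no dependence on $\sigma$.

The term $k\log^3N$ in \eqref{eq:xi} is not claimed to be sharp. On the unit ball in high dimension, a term of order $\sqrt{k/N}$ is unavoidable \citep{bll1998}, so in Theorem~\ref{thm:main} only the logarithms can be removed. In the bounds stated in terms of $\pmin$, our lower bound does not show that a factor $k$ is needed in the sampling term. We also do not recover the bounds without logarithms that \citet{kkz2021} prove in $\R^d$.

Two further questions concern finer features of the distribution. For $k=1$, the terms in $\eta$ and $\delta$ involve only the largest eigenvalue of the covariance operator. Our contraction treats all directions alike and does not capture this refinement. The third direction proposed by \citeauthor{kkz2021}, fast rates for heavy-tailed distributions under a margin condition, is also not addressed here.

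\begin{thebibliography}{99}\small

\bibitem[Agrawal et~al.(2023)]{agrawal2023}
A.~Agrawal, T.~Inamdar, S.~Saurabh and J.~Xue. Clustering what matters: optimal approximation for clustering with outliers. \emph{J. Artificial Intelligence Res.}, 78, 2023.

\bibitem[Appert and Catoni(2021)]{appert2021}
G.~Appert and O.~Catoni. New bounds for $k$-means and information $k$-means. arXiv:2101.05728, 2021.

\bibitem[Bartlett et~al.(1998)]{bll1998}
P.~Bartlett, T.~Linder and G.~Lugosi. The minimax distortion redundancy in empirical quantizer design. \emph{IEEE Trans. Inform. Theory}, 44, 1998.

\bibitem[Blanchard et~al.(2025)]{bjz2025}
M.~Blanchard, A.~Q. Jaffe and N.~Zhivotovskiy. Consistency and inconsistency in $k$-means clustering. arXiv:2507.06226, 2025.

\bibitem[Brunet-Saumard et~al.(2022)]{brunet2022}
C.~Brunet-Saumard, E.~Genetay and A.~Saumard. K-bMOM: a robust Lloyd-type clustering algorithm based on bootstrap median-of-means. \emph{Comput. Statist. Data Anal.}, 167, 2022.

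\bibitem[Catoni(2012)]{catoni2012}
O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48, 2012.

\bibitem[Catoni and Giulini(2018)]{catoni2018}
O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for the estimation of the mean of a random vector. arXiv:1802.04308, 2018.

\bibitem[Cohen-Addad et~al.(2025)]{cls2025}
V.~Cohen-Addad, S.~Lattanzi and C.~Schwiegelshohn. Almost optimal PAC learning for $k$-means. In \emph{ICALP}, 2025.

\bibitem[Cuesta-Albertos et~al.(1997)]{cuesta1997}
J.~A. Cuesta-Albertos, A.~Gordaliza and C.~Matr\'an. Trimmed $k$-means: an attempt to robustify quantizers. \emph{Ann. Statist.}, 25, 1997.

\bibitem[Depersin and Lecu\'e(2022)]{depersin2022}
J.~Depersin and G.~Lecu\'e. Robust sub-Gaussian estimation of a mean vector in nearly linear time. \emph{Ann. Statist.}, 50, 2022.

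\bibitem[Fefferman et~al.(2016)]{fmn2016}
C.~Fefferman, S.~Mitter and H.~Narayanan. Testing the manifold hypothesis. \emph{J. Amer. Math. Soc.}, 29, 2016.

\bibitem[Foster and Rakhlin(2019)]{foster2019}
D.~J. Foster and A.~Rakhlin. $\ell_\infty$ vector contraction for Rademacher complexity. arXiv:1911.06468, 2019.

\bibitem[Friggstad et~al.(2019)]{friggstad2019}
Z.~Friggstad, M.~Rezapour and M.~R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. \emph{SIAM J. Comput.}, 48, 2019.

\bibitem[Graf and Luschgy(2000)]{graf2000}
S.~Graf and H.~Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Springer, 2000.

\bibitem[Hopkins(2020)]{hopkins2020}
S.~B. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. \emph{Ann. Statist.}, 48, 2020.

\bibitem[Im et~al.(2020)]{im2020}
S.~Im, M.~Montazer Qaem, B.~Moseley, X.~Sun and R.~Zhou. Fast noise removal for $k$-means clustering. In \emph{AISTATS}, 2020.

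\bibitem[Jiang and Zhou(2026)]{jiang2026}
T.~Jiang and Y.~Zhou. Simple KNN-based outlier detection achieves robust clustering. arXiv:2605.07130, 2026.

\bibitem[Kanungo et~al.(2004)]{kanungo2004}
T.~Kanungo, D.~Mount, N.~Netanyahu, C.~Piatko, R.~Silverman and A.~Wu. A local search approximation algorithm for $k$-means clustering. \emph{Comput. Geom.}, 28, 2004.

\bibitem[Klochkov et~al.(2021)Klochkov, Kroshnin and Zhivotovskiy]{kkz2021}
Y.~Klochkov, A.~Kroshnin and N.~Zhivotovskiy. Robust $k$-means clustering for distributions with two moments. \emph{Ann. Statist.}, 49, 2021. arXiv:2002.02339.

\bibitem[Kumar et~al.(2010)]{kumar2010}
A.~Kumar, Y.~Sabharwal and S.~Sen. Linear-time approximation schemes for clustering problems in any dimensions. \emph{J. ACM}, 57, 2010.

\bibitem[Ledoux and Talagrand(1991)]{lt1991}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

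\bibitem[Liang et~al.(2015)]{liang2015}
T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem[Lugosi and Mendelson(2019)]{lugosi2019}
G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 47, 2019.

\bibitem[Mettu and Plaxton(2003)]{mettu2003}
R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32, 2003.

\bibitem[Paul et~al.(2021)]{paul2021}
D.~Paul, S.~Chakraborty, S.~Das and J.~Xu. Uniform concentration bounds toward a unified framework for robust clustering. In \emph{NeurIPS}, 2021.

\bibitem[Pollard(1981)]{pollard1981}
D.~Pollard. Strong consistency of $k$-means clustering. \emph{Ann. Statist.}, 9, 1981.

\end{thebibliography}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:anchors}}

\textbf{Step 1.} We define two events that depend only on the clean sample. Let $m_c^2=\E[r(X)^2\mid X\in V_c]$. Then $m_c\le M_0$ and $\sum_cP(V_c)m_c^2=\tau$. By Markov's inequality, $P(V_c\cap\{r\le2m_c\})\ge\frac34P(V_c)$. By Chernoff's bound, the inequalities
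\begin{equation}\label{eq:E1}
P_N(V_c)\le2P(V_c),\qquad P_N\bigl(V_c\cap\{r\le2m_c\}\bigr)\ge\tfrac58P(V_c)\qquad(c\in A_0)
\end{equation}
fail with probability at most $2ke^{-Nq/96}$. Since $Nq\ge(k+\ln\frac1\delta)/c_0$, this is at most $\delta/5$ when $c_0$ is small.

Put $T_0=T/2=\sqrt{\tau/\xi}$. The variables $\min\{r(X_i)^2/T_0^2,1\}$ lie in $[0,1]$ and have mean at most $\xi$. Their sum exceeds $4\xi N$ with probability at most $e^{(e-1)\xi N-4\xi N}\le\delta/5$. Outside this event,
\begin{equation}\label{eq:E2}
P_N\min\{r^2,T_0^2\}\le4\tau,\qquad\frac1N\sum_{i=1}^N\min\{r(Y_i)^2,T_0^2\}\le5\tau .
\end{equation}
From now on we assume \eqref{eq:E1} and \eqref{eq:E2}. We take $c_0\le28^{-2}$, so that $28M_0\le T_0$.

Let $J_c$ be the set of uncorrupted indices $i\in I$ with $X_i\in V_c$ and $r(X_i)\le2m_c$. Then
\begin{equation}\label{eq:Jc}
|J_c|\ge\tfrac58P(V_c)N-7\xi N\ge\tfrac12P(V_c)N\ge qN/2 .
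\end{equation}

\textbf{Step 2.} We prove (i). By \eqref{eq:Jc}, each $j\in J_c$ has $\ell_j\le4m_c$. Once $Y_j$ has been processed, some anchor lies within $2\ell_j$ of it. This anchor is within $10m_c$ of $c$. It is accepted before any observation with $\ell_i>4M_0$ is processed.

By \eqref{eq:E2}, at most $5qN/16<qN/2$ observations have $r>4M_0$. So the ball of radius $\ell_i$ about $Y_i$ contains an observation with $r\le4M_0$, and $r(Y_i)\le\ell_i+4M_0$. Suppose that $Y_i$ is accepted and $\ell_i>4M_0$. An earlier anchor lies within $r(Y_i)+10M_0$ of $Y_i$. Hence $2\ell_i<\ell_i+14M_0$. Thus every accepted point has $\ell_i\le14M_0$ and $r(Y_i)\le18M_0$.

\textbf{Step 3.} We prove (ii). By \eqref{eq:E2}, at most $5\xi N$ observations have $r>T_0$. All the others have $\norm{z_i}\le T_0+10M_0$. This bound therefore holds for every $i\in I$, and then $r(Y_i)\le T_0+28M_0\le T$. On $\{r\le T\}$ we have $r^2\le4\min\{r^2,T_0^2\}$. So \eqref{eq:E2} gives $S\le20\tau$ and $P_N(r^2\Ind[r\le T])\le16\tau$.

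By Step 2, $\norm{z_i}\le r(Y_i)+10m_{c(Y_i)}$. By \eqref{eq:E1}, $\frac1N\sum_im_{c(Y_i)}^2\le2\tau+\eta M_0^2\le3\tau$. Hence $\hat\tau\le2S+600\tau\le640\tau$.

\textbf{Step 4.} For $i\in J_c$ we have $d(c,A)^2\le2d(Y_i,A)^2+8m_c^2$. Average this over $J_c$, multiply by $P(V_c)$, use \eqref{eq:Jc} and sum over $c$. This gives (iii).

For (iv), serve $Y_i$ by the point of $A_0$ closest to $b_i$. This point is within $\norm{z_i}+r(b_i)\le2\norm{z_i}+r(Y_i)$ of $Y_i$. Therefore $F_\beta(A_0)\le8\hat\tau+2S+324\,\beta M_0^2\le6000\,\tau$. \qed

\medskip
\noindent\emph{The case $\tau=0$.} The bounds \eqref{eq:E1} and \eqref{eq:Jc} still hold, and all clean observations lie in $A_0$. Every point of $A_0$ has $\ell_i=0$ and is accepted. The ball about any other observation contains a point of $A_0$, so that observation is rejected. Hence $B=A_0$, and $z_i=0$ for all $i\in I$. Thus $W_\beta(A_0)=F^\circ_\beta(A_0)=0$. The output has zero cost as well, so it contains $A_0$ and has zero distortion.

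\subsection*{Proof of Lemma~\ref{lem:uniform}}

All pointwise statements below concern points with $r=r(x)\le T$. We write $u=u(x)$ and $\Delta=d(c(x),A)\le M$, and put $R^2=16M^2/\gamma$. Since $r\le M/\gamma$,
\begin{equation}\label{eq:uM}
uM\le r+M\le2M/\gamma .
\end{equation}

\textbf{Step 1. Pointwise bounds.} Let $a_s\in A$ attain the minimum in $h_{A,s}(x)$, and put $\rho_s=r(a_s)$. Comparing with the point of $A$ closest to $c(x)$, and using \eqref{eq:uM}, we get
\[
h_{A,s}(x)\le2r\Delta+\Delta^2+u\Delta^2\le3(r+M)\Delta .
\]
Since $r\le\norm{x-a_s}+\rho_s$, we also have $\norm{x-a_s}^2\ge r^2-2r\rho_s$. Thus
\begin{equation}\label{eq:hbounds}
-2r\rho_s+su\rho_s^2\le h_{A,s}(x)\le3(r+M)\Delta .
\end{equation}
For $s=1$ the left side is at least $-r^2/u\ge-M^2/\gamma$, and the right side is at most $6M^2/\gamma$. This is the first claim of the lemma. Moreover,
\begin{equation}\label{eq:active}
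\norm{x-a_s}\le r+2M,\qquad\rho_s\le2(r+M),\qquad su\rho_s\le5(r+M).
\end{equation}
The first bound follows from \eqref{eq:hbounds}, and the second from $\rho_s\le\norm{x-a_s}+r$. The third follows from \eqref{eq:hbounds} if $\rho_s\ge M$, and from \eqref{eq:uM} otherwise.

\textbf{Step 2. An intermediate loss.} The function $s\mapsto h_{A,s}(x)$ is concave and piecewise linear. Except at finitely many points its derivative is $u\rho_s^2$, so $\rho_s$ is nonincreasing. Define
\[
\bar h_A=\int_0^12s\,h_{A,s}\,ds,\qquad\bar\rho=\int_0^12s\,\rho_s\,ds,\qquad w_A=(r+M)(\bar\rho+\Delta),
\]
with $w_A=0$ when $r>T$. By \eqref{eq:hbounds}, $|\bar h_A|\le3w_A$. By Fubini's theorem,
\[
h_{A,1}-\bar h_A=u\int_0^1s^2\rho_s^2\,ds,\qquad\bar h_A-h_{A,0}=u\int_0^1(1-s^2)\rho_s^2\,ds\ge u\int_0^1s^2\rho_s^2\,ds .
\]
The inequality holds because $\rho_s^2$ is nonincreasing and $1-2s^2$ is decreasing with positive integral. By the Cauchy--Schwarz inequality, $\bar\rho^2\le4\int_0^1s^2\rho_s^2\,ds$. Also $(r+M)^2\le2M^2u/\gamma$. Hence $w_A^2/R^2\le u\int_0^1s^2\rho_s^2\,ds+g_A$, and therefore
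\[
h_{A,0}-g_A\le\bar h_A-w_A^2/R^2,\qquad h_{A,1}+g_A\ge\bar h_A+w_A^2/R^2 .
\]
With $H=k\log^3N$, it remains to prove that
\[
Z=\sup_{A\in\A}N\Bigl(P\bigl(\bar h_A-w_A^2/R^2\bigr)-P_N\bigl(\bar h_A+w_A^2/R^2\bigr)\Bigr)
\]
is at most $CR^2(H+\log\frac1\delta)$ with probability at least $1-\delta$.

Introduce an independent copy $X_1',\dots,X_N'$ of the sample and apply Jensen's inequality. Then exchange $X_i$ and $X_i'$ according to independent Rademacher signs $\epsilon_i$. The terms $w_A^2$ are invariant under this exchange. By convexity, for every $\lambda>0$,
\begin{equation}\label{eq:symm}
\E e^{\lambda Z}\le\E e^{2\lambda V},\qquad V=\sup_{A\in\A}\sum_{i=1}^N\bigl(\epsilon_i\bar h_A(X_i)-w_A(X_i)^2/R^2\bigr).
\end{equation}

\textbf{Step 3. Brackets.} Condition on the sample and keep only the points $x_i$ with $r(x_i)\le T$. We regard functions as vectors indexed by these points, with Euclidean norm $\norm\cdot_2$. By \eqref{eq:uM} and \eqref{eq:active}, a center with $r(a)>4M/\gamma$ never attains a minimum. We delete such centers from $A$.

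Put $m=M/\sqrt N$. Classify each $a\in E$ with $r(a)\le4M/\gamma$ by the point $c=c(a)\in A_0$ and by the smallest $\varrho\in\{m,2m,4m,\dots\}$ with $r(a)\le\varrho$. Then $\varrho\le2r(a)+m$, and there are at most $Ck\log N$ classes.

We use the dual Sudakov inequality \citep[Section 3.3]{lt1991} in the following form. For any $N$ unit vectors $v_i$ in a Hilbert space and any $\theta\in(0,1]$, the unit ball can be partitioned into at most $\exp(C\theta^{-2}\log N)$ sets, on each of which every functional $\langle v_i,\cdot\rangle$ varies by at most $\theta$. Consequently, for each $j\ge0$ we can subdivide the classes into parts such that any $a,a'$ in the same part satisfy
\[
|\langle x_i-c,a-a'\rangle|\le2^{-j}\varrho\norm{x_i-c}\quad\text{for all }i,\qquad|r(a)^2-r(a')^2|\le2^{-j}\varrho^2 .
\]
Since $k\le N$, the total number of parts at level $j$ is at most $\exp(C4^j\log N)$. Let $\Pi_j(a)$ be the part containing $a$, and define
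\[
h^{(j)}_{A,s}(x_i)=\min_{a\in A}\ \sup_{a'\in\Pi_j(a)}\bigl(\norm{x_i-a'}^2+s\,u(x_i)\,r(a')^2\bigr)-r(x_i)^2 .
\]

Clearly $h^{(j)}_{A,s}\ge h_{A,s}$. For a bound in the other direction, take $x=x_i$ and $a=a_s$. On the class of $a_s$, the expression in the supremum equals
\[
\norm{x-c}^2-2\langle x-c,a'-c\rangle+(1+su)\,r(a')^2 .
\]
By \eqref{eq:uM} and \eqref{eq:active}, we have $\norm{x-c}\le4(r+M)$ and $(1+su)\varrho\le16(r+M)$. Hence
\[
0\le h^{(j)}_{A,s}(x)-h_{A,s}(x)\le2^{-j}\varrho\bigl(2\norm{x-c}+(1+su)\varrho\bigr)\le48\cdot2^{-j}(r+M)(\rho_s+m).
\]
Only the center that attains the minimum enters this bound; this is the reason for approximating from above. Let $\bar h^{(j)}_A=\int_0^12s\,h^{(j)}_{A,s}\,ds$. By \eqref{eq:uM}, $\norm{(r+M)m}_2\le2M^2/\gamma\le R^2$. Therefore
\begin{equation}\label{eq:bracket}
\norm{\bar h^{(j)}_A-\bar h_A}_2\le48\cdot2^{-j}\bigl(\norm{w_A}_2+R^2\bigr).
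\end{equation}
The vector $\bar h^{(j)}_A$ is determined by at most $k$ parts. So it takes at most $\exp(Ck4^j\log N)$ values as $A$ varies.

\textbf{Step 4. Chaining.} Put $\bar h^{(-1)}_A=0$ and $J=\lceil\log_2\sqrt N\rceil$. By \eqref{eq:bracket} and $|\bar h_A|\le3w_A$, the increment $\bar h^{(j)}_A-\bar h^{(j-1)}_A$ has norm at most $C2^{-j}(\norm{w_A}_2+R^2)$ for all $j\ge0$. It also takes at most $\exp(Ck4^j\log N)$ values. Fix $y>0$. By Hoeffding's inequality and the union bound, with probability at least $1-e^{-y}$ over the signs, for all $j\le J$ and all $A\in\A$,
\[
\sum_i\epsilon_i\bigl(\bar h^{(j)}_A-\bar h^{(j-1)}_A\bigr)(x_i)\lesssim\norm{\bar h^{(j)}_A-\bar h^{(j-1)}_A}_2\sqrt{k4^j\log N+y}.
\]
The remainder $\sum_i\epsilon_i(\bar h_A-\bar h^{(J)}_A)(x_i)$ is at most $\sqrt N\norm{\bar h_A-\bar h^{(J)}_A}_2\le48(\norm{w_A}_2+R^2)$. Summing over $j$ gives
\[
\sum_i\epsilon_i\bar h_A(x_i)\le C\bigl(\sqrt H+\sqrt y\bigr)\bigl(\norm{w_A}_2+R^2\bigr)\le\frac{\norm{w_A}_2^2}{R^2}+C_1R^2(H+y),
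\]
where $C_1$ is an absolute constant. Thus, for every $y>0$, the variable $V$ exceeds $C_1R^2(H+y)$ with probability at most $e^{-y}$. It follows that $\E\exp\bigl(V/(2C_1R^2)\bigr)\le2e^{H/2}$. By \eqref{eq:symm} with $\lambda=1/(4C_1R^2)$ and Markov's inequality,
\[
Z\le4C_1R^2\Bigl(\frac H2+\ln\frac2\delta\Bigr)
\]
with probability at least $1-\delta$. This completes the proof. \qed

\end{document}
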